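\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand\IR{{\mathbb R}}
\newcommand\IC{{\mathbb C}}
\newcommand\IQ{{\mathbb Q}}
\newcommand\IZ{{\mathbb Z}}
\newcommand\IN{{\mathbb N}}
\newcommand\A{{\mathcal A}}
\newcommand\Ps{{\mathcal P}}
\newcommand\Rs{{\mathcal R}}
\newcommand\td{\mathrm{td}}
\let\subset=\subseteq
\begin{document}

\title{Basis theorems for analytic and exponential differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ritt--Raudenbush basis theorem to transcendental partial differential equations. Any system of real or complex analytic equations, of unbounded order and defined for all values of the higher derivatives, is locally equivalent to a finite subsystem, and its formal solutions are limits of convergent ones. The equivalence is global for equations definable in an o-minimal structure with analytic cell decomposition. We also prove a basis theorem for every exponential field with commuting $E$-derivations in which Khovanskii systems have finitely many solutions. This covers all differential expansions of models of the theories of real and $p$-adic exponentiation.
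\end{abstract}
\subjclass{12H05, 03C64, 12L12, 35N10}
\keywords{basis theorem, differential field, exponential field, o-minimality}
\maketitle

\section{Introduction}

When can an infinite system of differential equations be replaced by finitely many of its members? For polynomial equations the answer is always, by the theorem of J. Ritt and H. Raudenbush \cite{Ri}, \cite{Ra}, on which differential algebraic geometry rests. We answer the question for analytic and for exponential equations.

Differential fields carrying transcendental functions have been studied by F. Point and N. Regnault \cite{PR} and by A. Fornasiero and E. Kaplan \cite{FK}, who axiomatize the existentially closed ones. A basis theorem is the missing ingredient for a geometry of equations in those fields. It does not follow from the polynomial case: an infinite system may involve infinitely many independent exponentials, or functions which satisfy no algebraic differential equation. Some restriction is also needed, since the system $\sin(\pi y/k!)=0$, $k\geq 1$, is equivalent to none of its finite subsystems.

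We first work over $\IR$ or $\IC$, with finitely many variables and unknown functions. Let $J^r$ be the space of $r$-jets and give $J^\infty$ the product topology. Fix an open set $W\subset J^q$. By an equation we mean an analytic function on the part of some $J^r$, $r\geq q$, lying over $W$. The order $r$ varies with the equation. We write $D^\alpha$ for total derivatives.

\medskip
{\bf Theorem A} (later Theorem \ref{local} and Corollary \ref{nbhd}).
{\it Let $\Sigma$ be any set of equations and let $Q$ be a compact subset of $J^\infty$ lying over $W$. Then some finite $\Sigma_0\subset\Sigma$ has the same formal solutions in $Q$ as $\Sigma$. In the complex case, near each point of $Q$, every $f\in\Sigma$ has a power in the ideal generated by the $D^\alpha g$, $g\in\Sigma_0$.

Moreover, $\Sigma$ is equivalent to a finite subsystem on a neighbourhood of any given point, and every formal solution of $\Sigma$ is a limit of jets of analytic solutions of $\Sigma$.}

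\medskip
{\bf Theorem B} (later Theorem \ref{global}).
{\it Suppose that $W$ and the members of $\Sigma$ are definable in an o-minimal expansion of the real field with analytic cell decomposition. Then $\Sigma$ has the same smooth solutions, and the same formal solutions, as one of its finite subsets.}

\medskip
For the exponential function we can dispense with the topology altogether.

\medskip
{\bf Theorem C} (later Theorem \ref{exp} and Corollary \ref{noeth}).
{\it Let $K$ be an exponential field of characteristic $0$ with finitely many commuting $E$-derivations. Suppose that each Khovanskii system over $K$ has finitely many solutions in $K$. Then every system of differential $E$-polynomials over $K$ in $n$ unknowns has the same zeroes in $K^n$ as a finite subsystem.}

\medskip
We prove Theorem C for partially defined exponentials as well, so that it applies in the $p$-adic case.

The main tool for Theorems A and B is the compact space of o-minimal types of infinite jets which respect differentiation. We show that each such type contains a cell all of whose prolongations are connected analytic manifolds, in which the type is generic. An equation which holds at the type then holds on these manifolds, whatever its order. Hence solving $\Sigma$ is an open condition on types as well as a closed one, and compactness gives $\Sigma_0$. For Theorem C the identity principle is replaced by Ax's theorem and the noetherianity of a module of K\"ahler differentials.

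The closest earlier result is due to B. Malgrange \cite{Ma}. He proved a basis theorem, together with generic involutivity, for complex equations which are analytic in the variables and the unknowns and polynomial in the derivatives. After adding unknowns, this allows analytic dependence up to one fixed order. Theorem A allows it in all orders. For equations without derivatives, topological noetherianity goes back to J.-C. Tougeron \cite{To}; see \cite{El} for the o-minimal setting and \cite{RV} for real exponential sets. Our division of derivatives into principal and parametric ones is that of Riquier and Janet. The density of analytic solutions is in the line of the embedding theorems of A. Seidenberg \cite{Se} and M. Singer \cite{Si}. In section 4 we use the predimension and Kummer-theoretic ideas with which J. Kirby, following B. Zilber, obtained finite presentations of exponential fields without derivations \cite{K1}, \cite{K2}.

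Our equations must be defined for all values of the derivatives of order greater than $q$. We do not prove the chain condition for arbitrary radical differential ideals in the ring of germs at a point of $J^\infty$, where domains may shrink in every order.

Section 2 introduces differential types and constructs the cells just described. Section 3 contains the proofs of Theorems A and B. Section 4, which is independent of these, contains the proof of Theorem C. Section 5 treats the real, $p$-adic and complex exponential fields.

\section{Jets and differential types}

\subsection{Preliminaries}
Fix $m,n\geq 1$. The space $J^r$, real or complex, has coordinates $x_1,\ldots,x_m$ and $y_{j,\alpha}$, where $1\leq j\leq n$, $\alpha\in\IN^m$ and $|\alpha|\leq r$. The order of $y_{j,\alpha}$ is $|\alpha|$ and that of $x_i$ is $0$. The inverse limit $J^\infty$ is metrizable and second countable. We identify subsets of $J^r$, and functions on them, with their pullbacks to higher jet spaces.

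\begin{notation}\label{rank}
For $v=y_{j,\alpha}$ put $v_i:=y_{j,\alpha+e_i}$. The total derivatives are
\[
D_i:=\frac{\partial}{\partial x_i}+\sum_{v=y_{j,\alpha}} v_i\frac{\partial}{\partial v},\qquad D^\alpha:=D_1^{\alpha_1}\cdots D_m^{\alpha_m}.
\]
We rank the coordinates by putting $x_1<\cdots<x_m$ first and then ordering the $y_{j,\alpha}$ lexicographically by $(|\alpha|,j,\alpha)$. For $y$-coordinates $u,v$ we have $v<v_i$, and $u<v$ implies $u_i<v_i$.
\end{notation}

\begin{notation}
Let $W\subset J^q$ be open, and for $q\leq r\leq\infty$ let $J^r(W)$ be its preimage in $J^r$. Let $\A(W)$ be the union, over finite $r$, of the rings of analytic functions on $J^r(W)$. For $\Sigma\subset\A(W)$ set
\[
Z(\Sigma):=\{\xi\in J^\infty(W)\colon D^\alpha f(\xi)=0\text{ for all }f\in\Sigma,\ \alpha\in\IN^m\}.
\]
A point of $J^\infty$ is a base point together with $n$ formal power series, and $Z(\Sigma)$ is the set of {\it formal solutions} of $\Sigma$. A smooth or analytic {\it solution} is a map $u$ on a non-empty open set whose jet $ju(x)$ lies in $Z(\Sigma)$ for every $x$.
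\end{notation}

We use the Cartan--K\"ahler theorem in the following form.

\begin{fact}[{\cite[Theorem 9.1]{Go}}]\label{CK}
Let $C$ be a real analytic submanifold of an open set $U\subset J^r$, $r\geq1$, given by analytic equations $h_1=\cdots=h_k=0$ with independent differentials. Suppose that $C\to\IR^m$ is a submersion. Let $C^{(l)}\subset J^{r+l}$ be the set of points over $U$ at which all $D^\alpha h_i$, $|\alpha|\leq l$, vanish. Suppose that $C$ is \emph{formally integrable}: each map $C^{(l+1)}\to C^{(l)}$ is onto, and its fibres, which are affine spaces, have constant dimension. Then every point of $C$ is the $r$-jet of an analytic map all of whose $r$-jets lie in $C$.
\end{fact}

\subsection{Differential types}
In the rest of this section jet spaces are real. We fix an o-minimal expansion $\Rs$ of the real field with analytic cell decomposition, such as $\IR_{an}$, $\IR_{\exp}$ or $\IR_{an,\exp}$ \cite{DM}. Definable means definable in $\Rs$ with parameters.

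A {\it type} is an ultrafilter on the Boolean algebra of subsets of $J^\infty$ which come from definable subsets of the spaces $J^r$. The types form a compact space in the Stone topology. A function $f$ on a subset of $J^r$, not necessarily definable, {\it vanishes at} the type $p$ if it is defined and zero on some member of $p$.

\begin{definition}
A type $p$ is {\it differential} if, whenever a definable analytic function $g$ on an open subset of some $J^r$ vanishes at $p$, so do $D_1g,\ldots,D_mg$.
\end{definition}

For each $g$ this is a clopen condition on $p$. So the differential types form a compact space.

\begin{definition}
A coordinate $v$ is {\it principal} for $p$ if, on some member of $p$, it equals a definable function of the coordinates preceding it. Otherwise $v$ is {\it parametric}.
\end{definition}

\begin{lemma}\label{cell}
Let $p$ be a type and let $X\subset J^r$ belong to $p$. Then $p$ contains an analytic cell $C\subset X$ of the form
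\[
C=\{\xi\in J^r\colon \xi_{par}\in B\text{ and } v(\xi)=g_v(\xi_{par})\text{ for all principal }v\text{ of order}\leq r\}.
\]
Here $\xi_{par}$ is the tuple of parametric coordinates, $B$ is a connected open definable set, and $g_v$ is a definable analytic function on $B$ depending only on coordinates preceding $v$.

Moreover, every definable set in the parametric coordinates of order $\leq r$ which belongs to $p$ has non-empty interior.
\end{lemma}

\begin{proof}
Take a member of $p$ in $J^r$ of least dimension, intersect it with $X$ and decompose it into analytic cells, with the coordinates ordered as in Notation \ref{rank}. One of these cells, $C$, belongs to $p$. It has the displayed form, with its free coordinates in place of the parametric ones. By minimality of $\dim C$, every definable set in the free coordinates which belongs to $p$ has non-empty interior.

The coordinates which are not free are principal. Suppose that a free coordinate $v$ were principal. Substituting the functions $g_w$, $w<v$, we would find a subset of $B$ in $p$ on which $v$ is a function of the other free coordinates. Such a set has empty interior. So the free coordinates are exactly the parametric ones.
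\end{proof}

\begin{lemma}\label{dickson}
Let $p$ be a differential type. Then $x_1,\ldots,x_m$ are parametric. For all large $r$, each principal coordinate of order $>r$ has the form $w_i$ with $w$ principal.
\end{lemma}

\begin{proof}
If $v$ is principal, then $v-g_v$ vanishes at $p$, and hence so does $D_i(v-g_v)$. For $v=x_i$ this function is $1$, which is impossible. For a $y$-coordinate $v$ it is $v_i-D_ig_v$, and $D_ig_v$ involves only coordinates preceding $v_i$. So $v_i$ is principal. Thus for each $j$ the set of $\alpha$ with $y_{j,\alpha}$ principal is upward closed in $\IN^m$. By Dickson's lemma it has finitely many minimal elements.
\end{proof}

\subsection{Formally integrable cells}
The next proposition says that one definable condition of finite order forces all the equations satisfied by a differential type.

\begin{proposition}\label{tower}
Let $p$ be a differential type and $X\in p$. There are $r\geq1$ and an analytic cell $C\subset J^r$, with $C\in p$ and $C\subset X$, such that:
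\begin{enumerate}
\item $C$ satisfies the hypotheses of Fact \ref{CK};
\item every differential type containing $C$ contains all the prolongations $C^{(l)}$;
\item if $f$ is analytic on an open subset of $J^{r+l}$ containing $C^{(l)}$, and $f$ vanishes at $p$, then $f$ is identically zero on $C^{(l)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $r\geq 1$ as in Lemma \ref{dickson} and so large that $X$ comes from $J^r$. Take $C$, $B$ and the $g_v$ from Lemma \ref{cell}. For $s\geq r$ let $B_s:=B\times\IR^{k_s}$, where the second factor carries the parametric coordinates of orders $r+1,\ldots,s$. This is a connected open set. For parametric $v$ put $g_v:=v$.

We define $g_v$ for principal $v$ of order $s>r$ by recursion along the ranking. Choose a principal $w$ and an index $i$ with $v=w_i$, and set
\[
g_v:=\frac{\partial g_w}{\partial x_i}+\sum_u \frac{\partial g_w}{\partial u}\,g_{u_i},
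\]
where $u$ runs over the parametric $y$-coordinates preceding $w$. Since $u_i<v$, the right side is already defined. By induction, $g_v$ is definable and analytic on all of $B_s$, and it depends only on parametric coordinates preceding $v$. Put $h_v:=v-g_v$, and let $C_s\subset J^s$ be the graph over $B_s$ on which all $h_v$ of order $\leq s$ vanish. We have
\begin{equation}\label{rec}
h_v=D_ih_w+\sum_u\frac{\partial g_w}{\partial u}\,h_{u_i}.
\end{equation}
By (\ref{rec}) and induction along the ranking, each $h_v$ of order $\leq r+l$ is a linear combination of the functions
\begin{equation}\label{prol}
D^\alpha h_w,\qquad w\text{ principal of order}\leq r,\quad |\alpha|\leq l,
\end{equation}
with coefficients analytic on the preimage of $B$. Hence $C^{(l)}\subset C_{r+l}$.

The functions (\ref{prol}) vanish at every differential type containing $C$. This proves (2), and it shows that $C_s\in p$ for all $s\geq r$.

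Let $f$ be analytic near $C_s$ and vanish at $p$. Then $f$ is zero on a definable set $Y\subset C_s$ with $Y\in p$. The projection of $Y$ to $B_s$ belongs to $p$, so it has non-empty interior by Lemma \ref{cell}. Since $B_s$ is connected, $f$ is zero on all of $C_s$.

Applying this to the functions (\ref{prol}) gives $C_{r+l}\subset C^{(l)}$. So $C^{(l)}=C_{r+l}$, and (3) follows. Finally, the map $C_{s+1}\to C_s$ is identified with the projection $B_{s+1}\to B_s$, and the $x_i$ are among the coordinates of $B$. This proves (1).
\end{proof}

\begin{proposition}\label{clopen}
Let $\Sigma\subset\A(W)$ and let $\Ps$ be a closed set of differential types. Suppose that for all $p\in\Ps$ and $f\in\Sigma$ there is a member of $p$, lying over $W$, on which $f$ is definable. Then there is a finite $\Sigma_0\subset\Sigma$ such that $\Sigma$ vanishes at every $p\in\Ps$ at which $\Sigma_0$ vanishes.
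\end{proposition}

\begin{proof}
We may assume $\Sigma\neq\emptyset$. Let $\Ps_f$ be the set of $p\in\Ps$ at which $f$ vanishes. If $p\in\Ps\setminus\Ps_f$, then by hypothesis $f$ is nowhere zero on some member of $p$. So $\Ps_f$ is closed.

The set $\Ps_\Sigma:=\bigcap_{f\in\Sigma}\Ps_f$ is open in $\Ps$. Indeed, given $p\in\Ps_\Sigma$, take a cell $C\in p$ over $W$ as in Proposition \ref{tower}. Each $f\in\Sigma$ is analytic on $J^{r+l}(W)\supseteq C^{(l)}$ for large $l$, and so it is zero on $C^{(l)}$ by (3). By (2), $f$ vanishes at every differential type containing $C$.

Thus $\Ps\setminus\Ps_\Sigma$ is compact, and finitely many of the open sets $\Ps\setminus\Ps_f$ cover it.
\end{proof}

\section{Analytic differential equations}

\subsection{The local basis theorem}
Here is our main result. It makes no definability assumption.

\begin{theorem}\label{local}
Work over $\IR$ or over $\IC$. Let $\Sigma\subset\A(W)$ and let $Q\subset J^\infty(W)$ be compact.
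\begin{enumerate}
\item There is a finite $\Sigma_0\subset\Sigma$ with the following property. For all $f\in\Sigma$ and $\beta\in\IN^m$ there are $N$ and a neighbourhood of $Q$ in which $D^\beta f$ vanishes at every common zero of the functions $D^\alpha g$, $g\in\Sigma_0$, $|\alpha|\leq N$. In particular $Z(\Sigma)\cap Q=Z(\Sigma_0)\cap Q$.
\item In the complex case, for all $f\in\Sigma$ and $\xi\in Q$, some power of $f$ belongs to the ideal generated by the $D^\alpha g$, $g\in\Sigma_0$, in the ring of germs at $\xi$ of holomorphic functions of finitely many coordinates.
\item The jets of analytic solutions of $\Sigma$ are dense in $Z(\Sigma)$.
\end{enumerate}
\end{theorem}

The plan is to apply section 2 with $\Rs=\IR_{an}$, in which every analytic function is locally definable. For this we must turn formal solutions into differential types.

\begin{fact}\label{hahn}
\begin{enumerate}
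\item {\rm\cite[Sections 2 and 3]{DMM}} For a divisible ordered abelian group $G$, the Hahn field $\IR((G))$, with restricted analytic functions evaluated by their Taylor series, is an elementary extension of $\IR_{an}$. Every elementary extension of $\IR_{an}$ embeds elementarily in such a field.
\item {\rm\cite[Lemma 2.9]{FK}} If a derivation on an elementary extension of $\IR_{an}$ satisfies the chain rule for restricted analytic functions, then it does so for all $C^1$-functions on open sets definable in $\IR_{an}$.
\end{enumerate}
\end{fact}

A type {\it converges} to $\xi\in J^\infty$ if, for each $r$, it contains every open box of $J^r$ around the image of $\xi$.

\begin{lemma}\label{taylor}
Let $\xi\in J^\infty$ and let $M$ be an elementary extension of $\IR_{an}$. Let $\eta$ be an infinite jet with coordinates in $M$, infinitesimally close to those of $\xi$. Then there is a differential type $p$ converging to $\xi$ such that an analytic germ $f$ at $\xi$ vanishes at $p$ if and only if $D^\alpha f(\eta)=0$ for all $\alpha$.
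\end{lemma}

\begin{proof}
We may assume $M=\IR((G))$. Let $H:=\IR((\IQ^m\times G))$, where the group is ordered lexicographically, and let $t_i$ be the monomial with exponent $(e_i,0)$. The series supported in $\IN^m\times G$ form the subring $M[[t]]=M[[t_1,\ldots,t_m]]$, and those without constant term are infinitesimal. The derivations $\partial_i:=\partial/\partial t_i$ of $H$ vanish on $M$ and commute with infinite sums. So they satisfy the chain rule for restricted analytic functions, and hence for all definable analytic functions.

Put $u_j:=\sum_\alpha y_{j,\alpha}(\eta)\,t^\alpha/\alpha!$. Let $\hat\eta$ be the jet with coordinates $x_i(\eta)+t_i$ and $\partial^\alpha u_j$, and let $p$ be its type over $\IR$. The coordinates of $\hat\eta$ lie in $M[[t]]$ and their constant terms are those of $\eta$. So $p$ converges to $\xi$. If $g$ is definable and analytic on an open member of $p$, the chain rule gives
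\begin{equation}\label{chain}
\partial_i\big(g(\hat\eta)\big)=(D_ig)(\hat\eta).
\end{equation}
Hence $p$ is differential.

For a germ $f$ at $\xi$, the element $f(\hat\eta)$ is obtained by substituting $\hat\eta-\xi$ in the Taylor series of $f$. So it lies in $M[[t]]$ and has constant term $f(\eta)$. Applying this to each $D^\alpha f$ and using (\ref{chain}), we get
\[
f(\hat\eta)=\sum_\alpha D^\alpha f(\eta)\,t^\alpha/\alpha!.
\]
Since $f$ vanishes at $p$ exactly when $f(\hat\eta)=0$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We begin with the real case. Let $\Ps$ be the set of differential types converging to a point of $Q$. If a type $p$ converges to no point of $Q$, then finitely many open boxes, none of them in $p$, cover $Q$. The complement of their union belongs to $p$ and to no member of $\Ps$. So $\Ps$ is closed. Each $f\in\Sigma$ is definable on a small box around any point of $Q$. Let $\Sigma_0$ be given by Proposition \ref{clopen}.

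Suppose that (1) fails for some $f$ and $\beta$. For each $N\geq1$ choose $\eta_N\in J^\infty(W)$ within distance $1/N$ of $Q$ such that
\[
D^\beta f(\eta_N)\neq0,\qquad D^\alpha g(\eta_N)=0\quad(g\in\Sigma_0,\ |\alpha|\leq N).
\]
Along a non-principal ultrafilter, $\eta_N$ tends to a point $\xi\in Q$. In the corresponding ultrapower of $\IR_{an}$ we obtain a jet $\eta$, infinitesimally close to $\xi$, at which all $D^\alpha g$, $g\in\Sigma_0$, vanish and $D^\beta f$ does not. Lemma \ref{taylor} gives a type in $\Ps$ at which $\Sigma_0$ vanishes and $f$ does not. This contradicts the choice of $\Sigma_0$.

For (3), let $\xi\in Z(\Sigma)$ and let $X$ be an open box around $\xi$ lying over $W$. Lemma \ref{taylor}, with $\eta=\xi$, gives a differential type $p\ni X$ at which $\Sigma$ vanishes. Take $C\subset X$ as in Proposition \ref{tower}. By Fact \ref{CK} there is an analytic map $u$ whose $r$-jets lie in $C$. Its higher jets lie in the sets $C^{(l)}$, and each $f\in\Sigma$ is zero on $C^{(l)}$ for large $l$. So $u$ is a solution of $\Sigma$ with jets in $X$.

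We now deduce the complex case. Consider real jets in $m$ real variables $\tau$, the unknowns being the real and imaginary parts of complex-valued functions $X_1,\ldots,X_m,Y_1,\ldots,Y_n$. For holomorphic $f$ put $\tilde f:=f(X,(\partial^\alpha Y_j))$. Define a continuous map $\iota$ from complex jets to these real jets by
\[
\tau=0,\quad X=x,\quad \partial_iX_k=\delta_{ik},\quad \partial^\alpha X=0\ \ (|\alpha|\geq2),\quad \partial^\alpha Y_j=y_{j,\alpha}.
\]
By the chain rule, $(D^\alpha\tilde f)\circ\iota=D^\alpha f$. So (1) follows from the real case, applied to $\iota(Q)$ and to the real and imaginary parts of the $\tilde f$, $f\in\Sigma$. Then (2) follows from (1) by R\"uckert's Nullstellensatz in a space $J^s$ with $s$ large.

For (3), add the equations $\partial_iX_k=\delta_{ik}$ to this real system. Given $\xi\in Z(\Sigma)$, we obtain a real analytic solution $(X,Y)$ whose jet at some point is as close as we wish to $\iota(\xi)$. We have $X(\tau)=\tau+c$ with $c\in\IC^m$. Extend $Y$ holomorphically near that point and put $u(x):=Y(x-c)$. For $f\in\Sigma$, the holomorphic function $f(ju)$ vanishes on an open piece of $c+\IR^m$, and so it is zero. Thus $u$ is a solution of $\Sigma$ with a jet close to $\xi$.
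\end{proof}

\begin{corollary}\label{nbhd}
Let $\Sigma\subset\A(W)$. Each $\xi\in J^\infty(W)$ has a neighbourhood on which $Z(\Sigma)$ coincides with $Z(\Sigma_0)$, for some finite $\Sigma_0\subset\Sigma$.
\end{corollary}

\begin{proof}
By second countability we may assume $\Sigma=\{f_1,f_2,\ldots\}$. If the statement fails, there are points $\xi_k\in Z(f_1,\ldots,f_k)\setminus Z(\Sigma)$ tending to $\xi$. This contradicts Theorem \ref{local} for $Q=\{\xi,\xi_1,\xi_2,\ldots\}$.
\end{proof}

\begin{corollary}\label{normal}
Let $U\subset\IC^m$ be a domain and let $\Sigma\subset\A(U\times\IC^n)$. For every locally bounded family $\mathcal F$ of holomorphic maps $U\to\IC^n$, there is a finite $\Sigma_0\subset\Sigma$ with the same solutions in $\mathcal F$ as $\Sigma$.
\end{corollary}

\begin{proof}
Fix $x\in U$. By Cauchy's estimates the jets $ju(x)$, $u\in\mathcal F$, lie in a compact set. By the identity principle, $u$ solves a system if and only if $ju(x)$ is a formal solution of it.
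\end{proof}

\subsection{Definable equations}
Let $\Rs$ again be any o-minimal expansion of the real field with analytic cell decomposition.

\begin{theorem}\label{global}
Let $W$ be definable and let $\Sigma\subset\A(W)$ consist of definable functions.
\begin{enumerate}
\item There is a finite $\Sigma_0\subset\Sigma$ with $Z(\Sigma_0)=Z(\Sigma)$. In particular $\Sigma_0$ and $\Sigma$ have the same smooth solutions.
\item There are finitely many formally integrable definable cells $C_1,\ldots,C_k$ with the following properties. Every smooth map with jets in some $C_i$ solves $\Sigma$. Conversely, near each point of a dense open subset of its domain, any smooth solution of $\Sigma$ has its jets in one of the $C_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first attach a differential type to any smooth map $u$ on a non-empty open set $U$. Choose an ultrafilter $\mathcal U$ on $U$ containing all dense open subsets, and let
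\[
p_u:=\{X\text{ definable}\colon (ju)^{-1}(X)\in\mathcal U\}.
\]
A locally closed set differs from its interior by a nowhere dense set. So if it belongs to $\mathcal U$, its interior does too. If a definable analytic $g$ vanishes at $p_u$, then the zero set of $g(ju)$ is locally closed and in $\mathcal U$. On its interior $(D_ig)(ju)=0$. Hence $p_u$ is differential.

Let $\Ps$ be the set of differential types containing $W$, and take $\Sigma_0$ from Proposition \ref{clopen}. Suppose that a smooth solution $u$ of $\Sigma_0$ fails to solve some $f\in\Sigma$. Shrink its domain so that $f(ju)$ has no zero. Then $\Sigma_0$ vanishes at $p_u$ and $f$ does not, a contradiction. So $Z(\Sigma)$ contains the jets of all analytic solutions of $\Sigma_0$. These are dense in $Z(\Sigma_0)$ by Theorem \ref{local}, and $Z(\Sigma)$ is closed in $J^\infty(W)$. This proves (1).

For (2), cover the compact set $\Ps_\Sigma$ by finitely many of the cells used in the proof of Proposition \ref{clopen}. A map with jets in one of them solves $\Sigma$, by Proposition \ref{tower}(3). If $u$ solves $\Sigma$, then $p_u$ contains some $C_i$. As cells are locally closed, $(ju)^{-1}(C_i)$ has non-empty interior. The same argument applies to the restriction of $u$ to any non-empty open subset of its domain, which gives density.
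\end{proof}

\section{Differential exponential fields}

\subsection{$E$-derivations and Khovanskii systems}
As in \cite{PR}, a {\it partial $E$-field} is a field $L$ of characteristic $0$ with an additive subgroup $A(L)$ and a homomorphism $E\colon A(L)\to L^\times$. An {\it $E$-derivation} is a derivation $\delta$ with $\delta E(u)=E(u)\delta u$ for all $u\in A(L)$. A {\it differential $E$-field} is a partial $E$-field with commuting $E$-derivations $\delta_1,\ldots,\delta_m$. In an extension $K\subset L$ we require $A(K)=A(L)\cap K$.

A {\it term} over $K$ in $Y=(Y_1,\ldots,Y_n)$ is built from elements of $K$ and the derivatives $\delta^\alpha Y_j$ by means of $+$, $\cdot$, ${}^{-1}$ and $E$. It defines a partial function on $L^n$ in each extension $L$ of $K$. Terms without ${}^{-1}$ give the differential $E$-polynomials.

\begin{definition}
A {\it Khovanskii system} over $K$ is a system
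\[
P_1(x,E(x))=\cdots=P_k(x,E(x))=0,\qquad
\det\Big(\frac{\partial P_i}{\partial X_j}+Z_j\frac{\partial P_i}{\partial Z_j}\Big)(x,E(x))\neq0
\]
in unknowns $x=(x_1,\ldots,x_k)$, where $P_i\in K[X,Z]$. We say that $K$ is {\it closed} in $L$ if $K$ is relatively algebraically closed in $L$ and all solutions in $A(L)^k$ of such systems lie in $K^k$.
\end{definition}

In the notation of \cite{K1} and \cite{PR}, this holds when $\mathrm{ecl}^L(K)=K$. The aim of this section is the following theorem.

\begin{theorem}\label{exp}
Let $K$ be a differential $E$-field. Let $\mathcal C$ be a class of differential $E$-field extensions of $K$, closed under ultraproducts, in each of which $K$ is closed. Then every set $\Sigma$ of terms over $K$ in $Y$ has a finite subset $\Sigma_0$ with the following property. If $L\in\mathcal C$ and the terms of $\Sigma_0$ are defined and zero at $b\in L^n$, then every term of $\Sigma$ which is defined at $b$ is zero at $b$.
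\end{theorem}

We show first that a finitely generated differential extension involves only finitely many exponentials which do not behave freely (Lemma \ref{hull}). We deduce that one formula forces all the equations satisfied by a given tuple (Proposition \ref{special}). This plays the role of Proposition \ref{tower}. We use two classical results.

\begin{fact}\label{classical}
\begin{enumerate}
\item {\rm(Ritt--Raudenbush; see \cite{Ko})} In a ring of differential polynomials in finitely many unknowns over a differential field of characteristic $0$, every radical differential ideal is the radical of a finitely generated differential ideal.
\item {\rm\cite[Theorem 3]{Ax}} Let $\mathcal D$ be a set of derivations of a field $F$ of characteristic $0$, with common field of constants $C$. Let $x_1,\ldots,x_k\in F$ be $\IQ$-linearly independent modulo $C$, and let $y_i\in F^\times$ satisfy $Dy_i=y_iDx_i$ for all $D\in\mathcal D$. Then $\td(x,y/C)\geq k+\mathrm{rank}(Dx_i)_{D,i}$.
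\end{enumerate}
\end{fact}

\subsection{K\"ahler differentials}
Fix differential $E$-fields $K\subset L$ with $K$ closed in $L$. For $u\in A(L)$ put
\[
\omega_u:=\frac{dE(u)}{E(u)}-du\in\Omega_{L/K}.
\]
The next lemma is a form of an argument of Kirby \cite{K1}. We give the proof because $A(L)$ need not be divisible.

\begin{lemma}\label{indep}
If $x_1,\ldots,x_k\in A(L)$ are $\IQ$-linearly independent modulo $K$, then $\omega_{x_1},\ldots,\omega_{x_k}$ are $L$-linearly independent.
\end{lemma}

\begin{proof}
Put $y:=E(x)$ and $F:=K(x,y)$. In characteristic $0$ the map $L\otimes_F\Omega_{F/K}\to\Omega_{L/K}$ is injective, so we may compute the rank $\rho$ of the $\omega_{x_i}$ in $\Omega_{F/K}$. Let $\mathcal D$ be the space of $K$-derivations of $F$ annihilated by these forms. It has dimension $\td(F/K)-\rho$. Let $C$ be its field of constants.

After a unimodular change of $x$, we may assume that $x':=(x_1,\ldots,x_l)$ lies in $C$ and that $x_{l+1},\ldots,x_k$ are $\IQ$-linearly independent modulo $C$. Then $y':=E(x')$ lies in $C$ too. A member of $\mathcal D$ is determined by its values on $x$, so Ax's theorem gives $\td(F/C)\geq k-l+\dim\mathcal D$. Therefore
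\begin{equation}\label{ax}
0\leq \td(x',y'/K)\leq\td(C/K)\leq\rho-(k-l).
\end{equation}
The right side is at most the rank of $\omega_{x_1},\ldots,\omega_{x_l}$. So these forms span $\Omega_{K(x',y')/K}$, and no non-zero $K$-derivation $D$ of $K(x',y')$ satisfies $Dy_j=y_jDx_j$ for all $j\leq l$. Equivalently, the vectors
\[
\Big(\frac{\partial P}{\partial X_j}+Z_j\frac{\partial P}{\partial Z_j}\Big)_{j\leq l}(x',y'),\qquad P\in K[X,Z],\quad P(x',y')=0,
\]
have rank $l$. Thus $x'$ solves a Khovanskii system over $K$, and so it lies in $K$. This forces $l=0$, and (\ref{ax}) gives $\rho=k$.
\end{proof}

\begin{lemma}\label{hull}
Let $a\in L^n$ and let $F$ be the field generated over $K$ by all $\delta^\alpha a_j$. There is a finite tuple $x$ in $A(L)$ such that, with $F_1:=F(x,E(x))$ and $V:=K+\sum_i\IQ x_i$:
\begin{enumerate}
\item if $u_1,\ldots,u_l\in A(L)$ are $\IQ$-linearly independent modulo $V$, then $\td(u,E(u)/F_1)\geq l$;
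\item if $u\in A(L)\cap V$ and $E(u)\in F_1$, then $u\in A(K)+\sum_i\IZ x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Following J. Johnson \cite{Jo}, we make $\Omega_{L/K}$ a left module over the left noetherian ring $L[\delta_1,\ldots,\delta_m]$ of linear differential operators, by
\[
\delta_i(f\,dg):=(\delta_if)\,dg+f\,d(\delta_ig).
\]
The $L$-span $M$ of $dF$ is the submodule generated by $da_1,\ldots,da_n$. Let $N$ be the $L$-span of all the $\omega_u$. We have
\[
\delta_i\omega_u=d\Big(\frac{\delta_iE(u)}{E(u)}-\delta_iu\Big)=0,
\]
so the $L$-span of any set of forms $\omega_u$ is a submodule. Now $M\cap N$ is finitely generated, being a submodule of $M$. Hence it lies in the $L$-span of finitely many $\omega_u$, and $e:=\dim_L(M\cap N)$ is finite.

Let $x\in A(L)^k$ be $\IQ$-linearly independent modulo $K$. By Lemma \ref{indep}, the images of the $\omega_{x_i}$ in $\Omega_{L/F}=\Omega_{L/K}/M$ have rank at least $k-e$. So
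\[
\td(x,E(x)/F)-k\geq-e.
\]
Choose $k\geq0$ and $x$ minimizing the left side. Comparing $x$ with $(x,u)$ gives (1).

To arrange (2), let $B_0:=\{u\in A(L)\cap V\colon E(u)\in F_1\}$. The group $B_0/A(K)$ embeds in $V/K\cong\IQ^k$. It suffices to show that it is finitely generated. For then we may replace $x$ by a lift of a basis of $B_0/A(K)$, which changes neither $V$ nor $F_1$.

Rank the derivatives of the tuple $c:=(a,x,E(x))$ as in Notation \ref{rank}. Suppose that a derivative $w$ is algebraic over the field generated over $K$ by its predecessors. Differentiating its minimal polynomial shows that each $\delta_iw$ belongs to the field generated over $K$ by the predecessors of $\delta_iw$. By Dickson's lemma, beyond some order $r$ each derivative either belongs to the field generated by its predecessors or is transcendental over it. So $F_1$ lies in a purely transcendental extension of the finitely generated extension $F_2:=K(\delta^\alpha c\colon|\alpha|\leq r)$ of $K$.

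For $u\in B_0$, some power of $E(u)$ lies in $K(E(x))\subset F_2$, and hence $E(u)\in F_2$. If $E(u)\in K$, then $u\in K$, because $K$ is closed in $L$. So $E$ embeds $B_0/A(K)$ in $F_2^\times/K^\times$. Since $K$ is relatively algebraically closed in $F_2$, the latter group embeds in the group of divisors of a normal projective model of $F_2$. Thus $B_0/A(K)$ is free abelian, and it has finite rank.
\end{proof}

\subsection{Specializations}

\begin{proposition}\label{special}
Let $K$ be closed in $L$ and let $a\in L^n$. There is an existential formula $\varphi(Y)$ over $K$, true of $a$, with the following property. Let $L'$ be any differential $E$-field extending $K$ and let $b\in L'^n$ satisfy $\varphi$. Then every term over $K$ which is defined and zero at $a$, and is defined at $b$, is zero at $b$.
\end{proposition}

\begin{proof}
Take $x$, $F_1$ and $V$ from Lemma \ref{hull}. By Fact \ref{classical}, the ideal of differential polynomials over $K$ vanishing at $(a,x,E(x))$ is the radical of the differential ideal generated by some $P_1,\ldots,P_s$. Put
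\[
\varphi(Y):=\exists X\ \Big(\bigwedge_j X_j\in A\ \wedge\ \bigwedge_iP_i(Y,X,E(X))=0\Big).
\]
Let $b$ satisfy $\varphi$ with witness $x'$. Let $S_0$ be the $K$-algebra generated by the $\delta^\alpha a_j$, the $x_i$ and the $E(x_i)^{\pm1}$. There is a $K$-homomorphism $\sigma_0\colon S_0\to L'$ sending $\delta^\alpha a$, $x$, $E(x)$ to $\delta^\alpha b$, $x'$, $E(x')$. Put $B_0:=A(K)+\sum_i\IZ x_i$.

Consider triples $(S,B,\sigma)$, where $S_0\subset S\subset L$ is a ring with fraction field $F_S$, $B_0\subset B\subset A(L)\cap S$ is a group, and $\sigma\colon S\to L'$ is a homomorphism extending $\sigma_0$. Call such a triple {\it admissible} if:
\begin{enumerate}
\item[(i)] $E(B)\subset S$, $\sigma(B)\subset A(L')$, and $\sigma E=E\sigma$ on $B$;
\item[(ii)] $\td(F_S/F_1)\leq\dim_\IQ\big((K+\IQ B)/V\big)<\infty$;
\item[(iii)] if $v\in A(L)$ has a positive integer multiple in $B$ and $E(v)\in F_S$, then $v\in B$.
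\end{enumerate}
The triple $(S_0,B_0,\sigma_0)$ is admissible by Lemma \ref{hull}(2). Inverting an element $s\in S$ with $\sigma(s)\neq0$ preserves admissibility.

\begin{claim}
Let $(S,B,\sigma)$ be admissible and let $u\in S\cap A(L)$ with $\sigma(u)\in A(L')$. Put $y:=E(u)$. Then $\sigma$ extends to $S[y^{\pm1}]$ by $y\mapsto E(\sigma u)$, and the resulting triple $(S[y^{\pm1}],B+\IZ u,\sigma)$ is admissible.
\end{claim}

\noindent{\it Proof of Claim.}
Once $\sigma$ has been extended, (i) is immediate. We distinguish two cases.

Suppose first that no positive multiple of $u$ lies in $B$. Since $A(L)\cap K\subset B$, this means that $u\notin K+\IQ B$. Let $u_1,\ldots,u_l\in B$ give a basis of $(K+\IQ B)/V$. By Lemma \ref{hull}(1), the elements $u_1,\ldots,u_l,u$ and their exponentials have transcendence degree at least $l+1$ over $F_1$. All of them but $y$ lie in $F_S$, so $y$ is transcendental over $F_S$ by (ii). Hence $\sigma$ extends, and (ii) persists.

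To check (iii), let $v\in A(L)$ with $E(v)\in F_S(y)$ and $Nv=w+ju$, where $N\geq1$ and $w\in B$. Then $E(v)^N=E(w)y^j$, and taking orders at $y=0$ shows that $N$ divides $j$. Put $v':=v-(j/N)u$. Then $Nv'=w$, so $E(v')\in F_S(y)$ is algebraic over $F_S$ and therefore lies in $F_S$. By (iii) for the old triple, $v'\in B$.

Suppose now that $N\geq1$ is least with $Nu\in B$. We use a standard observation on radicals. Let $z\in L^\times$ have a power in $F_S$, and let $d\geq1$ be least with $z^d\in F_S$. If the minimal polynomial of $z$ has degree $d'$, its constant term is $\zeta z^{d'}$ for a root of unity $\zeta$. Then $\zeta\in L$, so $\zeta\in K$, and so $z^{d'}\in F_S$. Hence the minimal polynomial is $T^d-z^d$. In particular $z$ has trace zero unless $z\in F_S$.

By (iii), $N$ is least with $y^N\in F_S$. So $S[y^{\pm1}]=S[y]\cong S[T]/(T^N-E(Nu))$. Since $E(\sigma u)^N=\sigma(E(Nu))$ by (i), the map $\sigma$ extends. Both sides of (ii) are unchanged.

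To check (iii), let $v\in A(L)$ have a positive multiple in $B+\IZ u$, and hence one in $B$. Suppose that $E(v)=\sum_{0\leq j<N}c_jy^j$ with $c_j\in F_S$, and choose $j$ with $c_j\neq0$. The element $E(v-ju)=E(v)y^{-j}$ has a power in $F_S$, and its trace from $F_S(y)$ to $F_S$ is $Nc_j\neq0$. So it lies in $F_S$, and $v-ju\in B$. This proves the claim.

\smallskip
Now let $f$ be a term defined at both $a$ and $b$. Going through its subterms in order of complexity, we obtain an admissible triple such that $g(a)\in S$ and $\sigma(g(a))=g(b)$ for every subterm $g$ of $f$. If $f(a)=0$, then $f(b)=\sigma(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exp}]
Suppose not. For each finite $I\subset\Sigma$ choose $L_I\in\mathcal C$, $b_I\in L_I^n$ and $f_I\in\Sigma$ such that the terms of $I$ are defined and zero at $b_I$, while $f_I(b_I)$ is defined and non-zero. Take an ultrafilter on the set of these $I$ which contains $\{I\colon f\in I\}$ for each $f\in\Sigma$. Let $L\in\mathcal C$ be the ultraproduct and let $a$ be the class of $(b_I)$.

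By \L o\'s's theorem, every term of $\Sigma$ is defined and zero at $a$. Let $\varphi$ be given by Proposition \ref{special}. By \L o\'s's theorem again, some $b_I$ satisfies $\varphi$. Then $f_I(b_I)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{noeth}
Let $K$ be a differential $E$-field in which every Khovanskii system has finitely many solutions. Then Theorem \ref{exp} applies to the class of differential $E$-field extensions of $K$ which are elementary as extensions of partial $E$-fields.

In particular, if $E$ is total, the zero sets of systems of differential $E$-polynomials are the closed sets of a noetherian topology on $K^n$. Each of them is the zero set of a finite subsystem, and has a unique irredundant decomposition into finitely many irreducible closed sets.
\end{corollary}

\begin{proof}
This class contains $K$ and is closed under ultraproducts. A finite definable set acquires no new points in an elementary extension, so $K$ is closed in each member of the class. For the descending chain condition, apply the theorem to the union of the systems defining the members of a chain.
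\end{proof}

\section{Examples}

\subsection{The real numbers}
By A. Khovanskii's theorem \cite{Kh}, the number of real solutions of a Khovanskii system is bounded in terms of the number of unknowns and the degrees. These bounds hold in every model $K$ of the theory of $(\IR,\exp)$. So Corollary \ref{noeth} applies to $K$ with any commuting $E$-derivations, and the equations may have arbitrary coefficients in $K$. This covers the existentially closed differential expansions considered in \cite{PR}, and the field of transseries with its usual derivation. By Wilkie's model-completeness theorem \cite{W}, one finite subsystem works simultaneously in all differential expansions of models of that theory which extend $K$.

\subsection{The $p$-adic numbers}
Let $E_p(x)=\exp(px)$ for odd $p$ and $E_2(x)=\exp(4x)$, defined on the valuation ring of $\IQ_p$ or of $\IC_p$. These are strictly convergent power series. After scaling the coefficients into the valuation ring, the solutions of the Khovanskii systems of a given size and degree are isolated points in the fibres of one morphism of affinoid varieties. The number of isolated points in such fibres is bounded \cite{Li}. So Corollary \ref{noeth} applies to every differential expansion of a model of the theory of $(\IQ_p,E_p)$ or of $(\IC_p,E_p)$.

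\subsection{The complex numbers}
In $(\IC,\exp)$ the Khovanskii system $E(x)=1$ has infinitely many solutions, and the global basis theorem fails. Indeed, let $f_k:=E(Y/k!)-1$. The constant $2\pi i\,k!$ is a zero of $f_1,\ldots,f_k$ but not of $f_{k+1}$. So the finiteness hypothesis of Corollary \ref{noeth} cannot be omitted, and neither can the compactness hypothesis of Theorem \ref{local}. Nevertheless, by Corollary \ref{normal}, any system of complex exponential differential equations reduces to a finite subsystem on each locally bounded family of holomorphic maps.

\end{document}
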